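\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coef}{\operatorname{coef}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Root}{\operatorname{Root}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\spr}[1]{\lVert #1\rVert}

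\title{On Factors of Read-Once Oblivious Algebraic Branching Programs:\\ Tight Bounds for Roots in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Andrews et al.\ showed that a polynomial with a read-once oblivious algebraic branching program (roABP) of width $w$ can have a root, that is, a factor $z-\varphi$, that needs width $w^{\Omega(\log d)}$. They asked whether the gap can be exponential. For individual degree $d$ and characteristic $p\le d$, we strengthen their theorem to its optimal form.
\begin{itemize}
\item \textbf{Stronger non-closure:} A root can need width $\binom{w+p-2}{p-1}^{\Omega(\log_p d)}$ in every variable order. This is $2^{\Omega(w)}$ once $p\ge w$.
\item \textbf{A matching upper bound:} Every root has width $\binom{w+p-2}{p-1}^{O(\log_p d)}$. For fixed $p$ the worst case is $w^{(1+o(1))(p-1)\log_p d}$, so no exponential gap exists for roots.
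\item \textbf{Arbitrary factors:} Over any field, every factor has width at most $(d+1)^{w-1}$. No bound valid over all fields can be better than $d^{\Omega(w)}$.
\item \textbf{Sparse polynomials:} For fixed $p$ and $d$, every factor of an $s$-sparse polynomial is $\poly(s)$-sparse. The previous general bound was quasipolynomial.
\end{itemize}
The upper bounds in characteristic $p$ come from two short identities involving $f^{q-1}$, where $q$ is a power of $p$. We do not improve the known lower bounds in characteristic zero.
\end{abstract}

\section{Introduction}

A model of algebraic computation is closed under factoring if the factors of its easy polynomials are again easy. Circuits~\cite{Kal89}, branching programs~\cite{ST21}, formulas and constant-depth circuits~\cite{BKR26} all have this property in characteristic zero. When a model lacks it, one would like to know how large the loss can be.

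This paper studies that loss for \emph{read-once oblivious algebraic branching programs} (roABPs). Andrews, Armand, Dwivedi, Hansen, Limaye, Srinivasan and Tavenas~\cite{AAD26} proved that roABPs are not closed under factoring over any field. For $d\ge n$, they gave an $n$-variate polynomial of width $w=2^{O(n)}$ and degree $\poly(d)$ with an irreducible factor that needs width $w^{\Omega(\log d)}$ in every variable order. Their factor is a \emph{root}: it has the form $z-\varphi$, where $\varphi$ does not involve the variable $z$. They left open whether an exponential separation exists.

We determine the worst-case width of a root over every field whose characteristic $p$ is positive and at most the degree. The answer moves from quasipolynomial to exponential as $p$ grows.

\subsection{Main Results}

Throughout, $d\ge1$ bounds the \emph{individual} degree, and in characteristic $p$ we put
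\[
t \coloneqq (p-1)\lceil \log_p(d+1)\rceil .
\]

\paragraph{Stronger factor non-closure.} Our first result raises the exponent $\Omega(\log d)$ of~\cite{AAD26} to about $(p-1)\log_p d$. The easy polynomial has only linearly many monomials, and no padding is needed.

\begin{mainthm}[Stronger non-closure]\label{thm:lower}
There are absolute constants $c,\Delta>0$ with the following property. Let $\F$ have characteristic $p>0$, let $n$ be even and sufficiently large, and put $m=\lceil cn\rceil$ and $d=p^e$ with $e\ge1$. There is an $(n+1)$-variate polynomial $f$ of individual degree $d$ and total degree $2d$ such that
\begin{enumerate}
\item $f$ has at most $\Delta n$ monomials, and hence width at most $\Delta n$ in every order;
\item some root of $f$ needs width at least $\binom{m+p-2}{p-1}^{e}$ in every order.
\end{enumerate}
\end{mainthm}

With $w=\Delta n$, the lower bound is $w^{\Omega(p\log_p d)}$ for $p\le\sqrt n$. For $n\le p\le 2n$ and $e=1$, it is $2^{\Omega(n)}$, although the width, sparsity and degree of $f$ are all $O(n)$.

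\paragraph{A matching upper bound.} Our main technical result shows that Theorem~\ref{thm:lower} cannot be improved for roots. It needs no assumption on multiplicities, on the size of the field, or on the number of variables.

\begin{mainthm}[Width of roots]\label{thm:upper}
Let $\F$ have characteristic $p>0$. Let $f\neq0$ have individual degree at most $d$ and an roABP of width $w$ in the order $\pi$. Put
\[
W\coloneqq w\binom{w+p-2}{p-1}^{\lceil\log_p(d+1)\rceil}\le w^{t+1}.
\]
If a factor $g$ of $f$ is monic of degree $k$ in some variable, then $g$ has an roABP of width at most $(W+1)^k$ in the order $\pi$. In particular, every root of $f$ has width at most $W+1$.
\end{mainthm}

Consider all nonzero polynomials over $\F$, in any number of variables, that have individual degree at most $d$ and width at most $w$ in some order. Let $\Root_\F(w,d)$ be the least $R$ such that every root of such a polynomial has width at most $R$ in some order.

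\begin{maincor}[The worst case]\label{cor:tight}
There are absolute constants $w_0,\gamma>0$ such that, for every field $\F$ of characteristic $p>0$, all $w\ge w_0$ and all $d\ge p$,
\[
\binom{w+p-2}{p-1}^{\gamma\lfloor\log_p d\rfloor}\;\le\;\Root_\F(w,d)\;\le\;\binom{w+p-2}{p-1}^{\lfloor\log_p d\rfloor+2}+1 .
\]
For fixed $p$, we have $\Root_\F(w,d)=w^{(1+o(1))(p-1)\log_p d}$ as $w,d\to\infty$.
\end{maincor}

This settles the question of~\cite{AAD26} for roots when $p\le d\le\poly(w)$. A separation of size $2^{w^{\Omega(1)}}$ exists if and only if $p\ge w^{\Omega(1)}$.

\paragraph{Arbitrary factors.} The next bound holds for all factors and all fields.

\begin{mainthm}[Width of arbitrary factors]\label{thm:general}
Over any field, let $f\ne0$ have individual degree at most $d$ and an roABP of width $w$ in the order $\pi$. Then every factor of $f$ has an roABP of width at most $(d+1)^{w-1}$ in the order $\pi$.
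\end{mainthm}

Thus constant-width roABPs have factors of width $\poly(d)$. When $d=p\ge w^2$, Corollary~\ref{cor:tight} gives roots of width $d^{\Omega(w)}$. The worst case over all fields and all factors is therefore $d^{\Theta(w)}$ for prime $d\ge w^2$.

\paragraph{Factors of sparse polynomials.} The known separations for roABPs are obtained by lifting separations for sparsity. We also bound those. Write $\spr{f}$ for the number of monomials of $f$.

\begin{mainthm}[Sparsity of factors]\label{thm:sparse}
Let $\F$ have characteristic $p>0$, and let $f\ne0$ have individual degree at most $d$ and at most $s$ monomials.
\begin{enumerate}
\item If $z-\varphi$ is a root of $f$, then $\spr{\varphi}\le s^{t+1}+1$.
\item If $f=gh$ and $h$ has individual degree at most $b$, then $\spr{g}\le s^{t^{b}}$. In particular, every factor of $f$ has at most $s^{t^d}$ monomials.
\end{enumerate}
\end{mainthm}

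The best previous bound for all factors is $s^{O(d^2\log n)}$, due to Bhargava, Saraf and Volkovich~\cite{BSV20}. Part~2 makes it polynomial for fixed $p$ and $d$. It does not reach the conjectured bound $s^{\poly(d)}$ (see~\cite{BV25}), because $t^d$ grows too quickly with $d$.

\paragraph{Corollaries for division and powers.} Exact quotients and $k$-th roots are special cases of roots.

\begin{maincor}[Quotients and $k$-th roots]\label{cor:quot}
Let $\F$ have characteristic $p>0$, and let $f\neq0$ have individual degree at most $d$ and width at most $w$ in the order $\pi$. Suppose that $f=g^k$ for some $k\ge1$, or that $f=gh$ where $h$ has width at most $w$ in the order $\pi$. Then $g$ has width at most $(2w)^{t+1}+1$ in the order $\pi$. The same statement holds with sparsity in place of width.
\end{maincor}

\paragraph{Related Work.} The separation in~\cite{AAD26} lifts an example of von zur Gathen and Kaltofen~\cite{GK85}. Hu and van Melkebeek~\cite{HM26} then showed that every sparsity gap lifts to the same gap in width. Apart from~\cite{GK85}, the relevant sparsity gaps are the following.
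\begin{itemize}
\item In characteristic $p$, the factor $(x_1+\dots+x_n)^{p-1}$ of $x_1^p+\dots+x_n^p$ gives the exponent $p-1$~\cite{Vol15,BSV20}. Together with~\cite{HM26}, this already gives an exponential width gap when $p$ grows with $n$.
\item Over $\F_2$, Huang, Cao, Qiu and Gao~\cite{HCQG26} use binary digits to construct a sparse cube whose cube root has $s^{\Omega(\log d)}$ monomials.
\item In characteristic zero, Bhargava, Hu and Shaaban~\cite{BHS26} obtain $s^{\Omega(d^{1/3}/\log d)}$. Their factor is a quotient of two sparse polynomials, so Corollary~\ref{cor:quot} rules out an analogue in any fixed characteristic.
\end{itemize}
In characteristic $p\le d$, the best exponent available from these examples is of order $\max\{p,\log d\}$. Theorem~\ref{thm:lower} replaces it by $(p-1)\log_p d$. The construction is an elementary combination of the first two examples with a quadratic polynomial from~\cite{AAD26}. The main new content is the proof that this exponent is optimal.

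We know of no earlier nontrivial upper bound on the width of factors of roABPs. For sparsity, polynomial bounds at constant $d$ were known under extra hypotheses, such as a symmetric Newton polytope~\cite{BS22,BHS26}. For $f=g^k$ of total degree $D$, \cite{HCQG26} proves $\spr{g}\le s^{O(Dd)}$ over any field. In fixed characteristic, Corollary~\ref{cor:quot} lowers this exponent to $O(\log d)$, which matches their example.

Our results have two limits. We give no new lower bound in characteristic zero or in characteristic $p>d$; in characteristic zero, \cite{BHS26} combined with~\cite{HM26} remains the best we know. Also, our tight bound in small characteristic concerns roots rather than all factors.

\subsection{Proof Techniques}

All statements about width reduce to statements about rank, by Nisan's characterization~\cite{Nis91}. In characteristic $p$, taking a $p$-th power changes neither rank nor sparsity. For $q=p^e$, the power $f^{q-1}$ therefore costs only $(p-1)e$ multiplications.

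\paragraph{The lower bound.} If $Q$ is a sparse quadratic polynomial, so is $Q^q$ up to a change of exponents. The quotient $Q^{q-1}$ is hard, because each of the $e$ base-$p$ digits of $q-1$ contributes independently to its rank. An expander makes this true in every order.

\paragraph{Roots.} Furstenberg~\cite{Fur67} expressed a simple power series root of a polynomial $P$ in closed form, and Bhattacharjee et al.~\cite{BKR26} used his formula to prove closure under factoring for other models. The formula involves all powers of $P$ up to the degree, which roABPs cannot afford. We use a truncated version that involves one power only. Modulo $q$-th powers of the variables, the root is a single coefficient of $P^{q-1}\partial_uP$. For $q>d$ the truncation loses nothing.

\paragraph{Arbitrary factors.} If $f$ has rank $w$ across a partition, the coefficients of any factor are, up to a common scalar, algebraic over a field of transcendence degree less than $w$. This confines their leading exponents to an affine space of dimension less than $w$.

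\paragraph{Sparse factors.} From $f=gh$ we get $g^qh^{q-1}=g\,f^{q-1}$. We keep the monomials in one residue class of exponents modulo $q$, as in the proof of Christol's theorem~\cite{CKMR80}. The left side gives a new multiple of $g$, whose cofactor has lost degree in every variable at once. The right side shows that this multiple is sparse, even though nothing is known about $\spr{g}$.

\paragraph{Outline.} Section~\ref{sec:prelim} collects the facts about rank that we need. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, Theorems~\ref{thm:upper} and~\ref{thm:general} in Section~\ref{sec:upper}, and Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}. Section~\ref{sec:cor} derives the corollaries.

\section{Notations and Preliminaries}\label{sec:prelim}

We write $\vx=(x_1,\dots,x_n)$ and $\vx^{\va}=x_1^{a_1}\cdots x_n^{a_n}$. For a polynomial $P$ in $\vx$ and one more variable $u$, the coefficient $\coef_{u^j}(P)$ is a polynomial in $\vx$.

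\subsection{roABPs and Rank}

\begin{definition}[roABP]
An roABP for $f$ in the order $\pi$ is an expression $f=M_1(x_{\pi(1)})\cdots M_n(x_{\pi(n)})$ as a product of matrices with univariate entries, where $M_1$ has one row and $M_n$ has one column. Its width is the largest dimension of these matrices.
\end{definition}

\begin{definition}[Nisan matrix]
Let $Y\sqcup Z$ be a partition of the variables. The Nisan matrix of $f$ has a row for each monomial in $Y$ and a column for each monomial in $Z$. Each entry is the coefficient in $f$ of the product of its row and column. We denote the rank of this matrix by $\rank_{Y,Z}(f)$.
\end{definition}

Equivalently, $\rank_{Y,Z}(f)$ is the least $r$ such that $f=\sum_{i=1}^r A_i(Y)B_i(Z)$. In particular it is at most $\spr{f}$. It does not change when the field is extended.

\begin{theorem}[{\cite{Nis91}; see \cite[Lemma 4.5.8]{For14}}]\label{thm:nisan}
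The least width of an roABP for $f\neq 0$ in the order $\pi$ is the maximum of $\rank_{Y,Z}(f)$ over the partitions in which $Y$ is a prefix of $\pi$.
\end{theorem}

\begin{lemma}\label{lem:calc}
Fix a partition $Y\sqcup Z$.
\begin{enumerate}
\item Rank is subadditive and submultiplicative.
\item Applying an $\F$-linear map to $\F[Y]$ or to $\F[Z]$ does not increase rank. This covers shifting a variable, setting it to a constant, differentiating in it, extracting the coefficient of one of its powers, and deleting all monomials in which its exponent is at least $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add or multiply expressions $\sum_i A_iB_i$, or apply the map to each $A_i$ or each $B_i$.
\end{proof}

\subsection{Frobenius Powers}

\begin{lemma}\label{lem:frob}
Let $\F$ have characteristic $p>0$, let $q=p^e$, and fix a partition. Then $f^p$ has the same rank and the same sparsity as $f$. Moreover, if $f$ has rank at most $w$, then
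\[
\rank(f^{q-1})\le\binom{w+p-2}{p-1}^{e}\le w^{(p-1)e}
\qquad\text{and}\qquad
\spr{f^{q-1}}\le\spr{f}^{(p-1)e}.
\]
\end{lemma}

\begin{proof}
The Nisan matrix of $f^p$ is obtained from that of $f$ by raising every entry to the $p$-th power, relabelling, and adding zero rows and columns. Every minor is raised to the $p$-th power, which proves the first claim.

The multinomial expansion of $(\sum_{i\le w}A_iB_i)^{p-1}$ has $\binom{w+p-2}{p-1}$ terms, each of rank at most one. Both bounds now follow from $f^{q-1}=\prod_{j=0}^{e-1}(f^{p-1})^{p^j}$.
\end{proof}

\section{Stronger roABP Factor Non-Closure}\label{sec:lower}

To handle all orders at once, we use induced matchings in expanders, as in~\cite{AAD26}.

\begin{lemma}[Induced matchings]\label{lem:match}
There are absolute constants $c,\Delta>0$ such that, for every sufficiently large even $n$, some graph $G=([n],E)$ of maximum degree at most $\Delta$ has the following property. Every partition of $[n]$ into two equal parts is crossed by an induced matching with at least $cn$ edges.
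\end{lemma}

\begin{proof}
There are absolute constants $\Delta,\eta>0$ such that, for all large even $n$, some $n$-vertex graph of maximum degree at most $\Delta$ has at least $\eta n$ edges across every bisection (see~\cite{HLW06}). Choose crossing edges greedily. After each choice, discard all edges that meet the closed neighbourhood of either endpoint. Each step discards at most $2\Delta^2$ edges, so $c=\eta/(2\Delta^2)$ works.
\end{proof}

Fix such a graph, and put
\[
m=\lceil cn\rceil,\qquad Q=\sum_{\{i,j\}\in E}x_ix_j .
\]
Powers of $Q$ were analysed in characteristic zero in~\cite{AAD26}. In characteristic $p$, their rank is governed by the digits of the exponent.

\begin{lemma}\label{lem:digits}
Let $\F$ have characteristic $p>0$, and let $N=\sum_jN_jp^j$ with $0\le N_j<p$. In every order, $Q^N$ needs width at least $\prod_j\binom{m+N_j-1}{N_j}$.
\end{lemma}

\begin{proof}
Let $Y$ be the first half of the order and $Z$ the second. Take an induced matching with $m$ edges $y_iy_i'$, where $y_i\in Y$ and $y_i'\in Z$. Setting all other variables to zero turns $Q^N$ into $(\sum_{i=1}^m y_iy_i')^N$. The Nisan matrix of this polynomial is diagonal. Its rank is the number of monomials of
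\[
(u_1+\dots+u_m)^N=\prod_j\big(u_1^{p^j}+\dots+u_m^{p^j}\big)^{N_j}.
\]
Since $N_j<p$, no multinomial coefficient in the $j$-th factor vanishes. That factor therefore has $\binom{m+N_j-1}{N_j}$ monomials. Their exponent vectors have the form $p^j\vv$ with $\vv\in\{0,\dots,p-1\}^m$. By uniqueness of base-$p$ expansions, different choices of one monomial from each factor give different products. Lemma~\ref{lem:calc} and Theorem~\ref{thm:nisan} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With $d=p^e$, define
\[
f\coloneqq Q\cdot\big(z-Q^{d-1}\big)=z\sum_{\{i,j\}\in E}x_ix_j-\sum_{\{i,j\}\in E}x_i^dx_j^d .
\]
It has $2|E|\le\Delta n$ monomials, individual degree $d$ and total degree $2d$. Setting $z=0$ in the root $z-Q^{d-1}$ gives $-Q^{d-1}$ and does not increase width. All $e$ digits of $d-1$ equal $p-1$, so Lemma~\ref{lem:digits} gives the stated bound.
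\end{proof}

\section{roABP Complexity of Factors}\label{sec:upper}

By Theorem~\ref{thm:nisan}, it is enough to bound the rank of a factor across one partition at a time.

\subsection{Roots in Positive Characteristic}

In this subsection $\F$ has characteristic $p>0$. We begin with the identity that recovers a simple root.

\begin{lemma}[Root identity]\label{lem:identity}
Let $P\in\F[\vx,u]$ and $\psi\in\F[[\vx]]$ satisfy
\[
\psi(0)=0,\qquad P(\vx,\psi)=0,\qquad \lambda\coloneqq\partial_uP(0,0)\neq0 .
\]
For $q=p^e$ with $e\ge1$,
\[
\psi\equiv\lambda^{-q}\,\coef_{u^{q-2}}\big(P^{q-1}\,\partial_uP\big)\pmod{(x_1^q,\dots,x_n^q)}.
\]
\end{lemma}

\begin{proof}
Write $P=(u-\psi)B$ with $B\in\F[[\vx]][u]$. Then $B(0,0)=\lambda$, and
\[
P^{q-1}\,\partial_uP=(u-\psi)^{q-1}B^q+(u-\psi)^q\,B^{q-1}\,\partial_uB .
\]
Work modulo $J=(x_1^q,\dots,x_n^q,u^q)$. The $q$-th power of a series with no constant term lies in $J$. Hence $(u-\psi)^q\equiv0$ and $B^q\equiv\lambda^q$. Also,
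\[
(u-\psi)^{q-1}=\frac{u^q-\psi^q}{u-\psi}=\sum_{j=0}^{q-1}u^{q-1-j}\psi^j .
\]
So $P^{q-1}\partial_uP\equiv\lambda^q\sum_ju^{q-1-j}\psi^j \pmod J$. Compare the coefficients of $u^{q-2}$.
\end{proof}

A root of $f$ need not be simple, and $p$ may divide its multiplicity. The next lemma removes this problem at no cost in rank. Hasse derivatives serve a similar purpose in~\cite{BKR26}. Let $K$ be an algebraic closure of $\F(\vx)$.

\begin{lemma}[Making a root simple]\label{lem:simple}
Let $\alpha\in K$ be a zero of $f\in\F[\vx][z]$ of multiplicity exactly $\tau\nu$, where $\tau$ is a power of $p$ (possibly $1$) and $p\nmid\nu$. There is an $\F$-linear map $\F[z]\to\F[u]$ that sends $f$ to a polynomial $P\in\F[\vx][u]$ of which $\alpha^\tau$ is a simple zero.
\end{lemma}

\begin{proof}
Write $f=\sum_{j=0}^{\tau-1}z^jf_j(\vx,z^\tau)$ with $f_j\in\F[\vx,u]$. We have $(z-\alpha)^\tau=z^\tau-\alpha^\tau$, and $1,z,\dots,z^{\tau-1}$ is a basis of $K[z]$ over $K[z^\tau]$. Hence $(z-\alpha)^{\tau i}$ divides $f$ if and only if $(u-\alpha^\tau)^i$ divides every $f_j$. This holds for $i=\nu$ and fails for $i=\nu+1$. So for some $j$,
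\[
f_j=\sum_{i\ge\nu}c_i(u-\alpha^\tau)^i\qquad\text{with }c_i\in K,\ c_\nu\ne0 .
\]
Let $P$ be the Hasse derivative of $f_j$ of order $\nu-1$, which is given by the linear map $u^i\mapsto\binom{i}{\nu-1}u^{i-\nu+1}$. This map commutes with shifts of $u$. Therefore
\[
P\equiv\nu c_\nu\,(u-\alpha^\tau)\pmod{(u-\alpha^\tau)^2},
\]
and $\nu c_\nu\neq0$. The passage from $f$ to $f_j$ is also a linear map in the last variable.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $f\in\F[\vx,z]$ be nonzero, with degree at most $d$ in each $x_i$. Suppose $f$ has rank at most $w$ across a partition $Y\sqcup Z$ of its variables. If $g$ divides $f$ and is monic of degree $k$ in $z$, then $\rank_{Y,Z}(g)\le(W+1)^k$, with $W$ as in Theorem~\ref{thm:upper}.
\end{proposition}

\begin{proof}
We may assume that $\F$ is algebraically closed and that $z\in Z$. The irreducible factors of $g$ can be scaled to be monic in $z$. Since rank is submultiplicative, we may assume that $g$ is irreducible. By Gauss's lemma it is then irreducible in $\F(\vx)[z]$. Put $q=p^{\lceil\log_p(d+1)\rceil}>d$. The new variable $u$ below takes the place of $z$ in $Z$.

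\emph{Step 1: passing to simple zeros.} Write $g=\prod_{i=1}^{\ell}(z-\alpha_i)^{p^b}$ with distinct $\alpha_i\in K$, so that $\ell\le k$. Let $g^{p^a\nu}$, with $p\nmid\nu$, be the largest power of $g$ dividing $f$, and put $\tau=p^{a+b}$. Each $\alpha_i$ is a zero of $f$ of multiplicity exactly $\tau\nu$. Moreover,
\[
g^{p^a}=H(\vx,z^\tau),\qquad\text{where}\quad H\coloneqq\prod_{i=1}^{\ell}(u-\alpha_i^\tau)\in\F[\vx][u].
\]
By Lemma~\ref{lem:frob}, $g$ and $H$ have the same rank. Since $g^{p^a}$ divides $f$, the polynomial $H$ has degree less than $q$ in each $x_i$.

Lemmas~\ref{lem:simple} and~\ref{lem:calc} give $P\in\F[\vx,u]$ of rank at most $w$ with $\alpha_1^\tau$ as a simple zero. The elements $\alpha_i^\tau$ are distinct and conjugate over $\F(\vx)$, so all of them are simple zeros of $P$. As $H$ is monic, it divides $P$ in $\F[\vx][u]$. The resultant
\[
\operatorname{Res}_u(H,\partial_uP)=\prod_{i=1}^{\ell}\partial_uP(\vx,\alpha_i^\tau)
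\]
is a nonzero element of $\F[\vx]$.

\emph{Step 2: expanding the zeros.} Shift $\vx$ so that this resultant does not vanish at $\vx=0$. Shifting preserves ranks and individual degrees. Now $\partial_uP(0,u)$ is nonzero at each zero $c_1,\dots,c_\ell$ of $H(0,u)$. Since $H$ divides $P$, the $c_i$ are distinct. By Hensel's lemma,
\[
H=\prod_{i=1}^{\ell}(u-\psi_i),\qquad \psi_i\in\F[[\vx]],\quad\psi_i(0)=c_i .
\]

\emph{Step 3: bounding the rank.} Let $I=(x_1^q,\dots,x_n^q)$ and $P_i=P(\vx,u+c_i)$. Apply Lemma~\ref{lem:identity} to $P_i$ and $\psi_i-c_i$. It shows that $\psi_i-c_i$ is congruent modulo $I$ to a scalar multiple $T_i$ of $\coef_{u^{q-2}}(P_i^{q-1}\partial_uP_i)$. By Lemmas~\ref{lem:calc} and~\ref{lem:frob}, $T_i$ has rank at most $W$. Thus
\[
H\equiv\prod_{i=1}^{\ell}\big((u-c_i)-T_i\big)\pmod I ,
\]
and the right side has rank at most $(W+1)^\ell$. Because $H$ has degree less than $q$ in each $x_i$, it is obtained from the right side by deleting all monomials in $I$. This does not increase rank.
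\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:cut} to every prefix of $\pi$, and use Theorem~\ref{thm:nisan}.
\end{proof}

\subsection{Arbitrary Factors over Any Field}

The middle step of the next proof is a special case of Abhyankar's inequality for valuations. We prove it directly.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $g$ divide $f$, let $Y$ be a prefix of $\pi$, and let $Z$ be the remaining variables. Write $f=\sum_{i=1}^{r}A_i(Y)B_i(Z)$ with $r\le w$ and $A_1\neq0$. Let $L$ be an algebraic closure of $\F(Y)$. Let $L_0\subseteq L$ be the algebraic closure of $\F(A_2/A_1,\dots,A_r/A_1)$. It has transcendence degree at most $w-1$ over $\F$.

The polynomial $f/A_1$ lies in $L_0[Z]$. Since $L_0$ is algebraically closed, the irreducible factors of $f/A_1$ over $L_0$ stay irreducible over $L$. Hence $g=\lambda\tilde g$ for some nonzero $\lambda\in L$ and some $\tilde g\in L_0[Z]$. Let $V\subseteq\F[Y]$ be the $\F$-span of the coefficients of $g$, viewed as a polynomial in $Z$. Then $R\coloneqq\dim V=\rank_{Y,Z}(g)$. As $V\subseteq\lambda L_0$, every ratio of nonzero elements of $V$ lies in $L_0$.

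Fix a monomial order. Choose a basis $C_1,\dots,C_R$ of $V$ with distinct leading exponents
\[
\vv_1,\dots,\vv_R\in\{0,\dots,d\}^{|Y|}.
\]
Extend the leading exponent to nonzero rational functions by subtraction. Suppose that $w$ of the differences $\vv_i-\vv_1$ are linearly independent over $\Q$. Then distinct monomials in the corresponding $w$ ratios $C_i/C_1$ have distinct leading exponents. No nontrivial linear combination of these monomials can vanish, so the ratios are algebraically independent. This contradicts the transcendence degree of $L_0$.

So the $\vv_i$ lie in an affine subspace of dimension at most $w-1$. Such a subspace projects injectively onto some set of at most $w-1$ coordinates. Hence $R\le(d+1)^{w-1}$, and Theorem~\ref{thm:nisan} completes the proof.
\end{proof}

\section{Factors of Sparse Polynomials}\label{sec:sparse}

Here $\F$ has characteristic $p>0$. Sparsity does not change under field extension, so we take $\F$ algebraically closed. The following lemma simplifies the cofactor while keeping the product sparse.

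\begin{lemma}[Shrinking the cofactor]\label{lem:shrink}
Let $g,h\in\F[\vx]$ be nonzero, and let $q=p^e$ exceed the individual degree of $g$. There is a nonzero $h'\in\F[\vx]$ such that
\[
\spr{gh'}\le\spr{(gh)^{q-1}}
\qquad\text{and}\qquad
\deg_{x_i}h'\le\max\{\deg_{x_i}h-1,\,0\}\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Group the monomials of $h^{q-1}$ by their exponent vectors modulo $q$. Since $\F$ is perfect, this gives
\[
h^{q-1}=\sum_{\va\in\{0,\dots,q-1\}^n}\vx^{\va}\,h_{\va}^{\,q}
\]
for polynomials $h_{\va}$. Choose $\va$ with $h_{\va}\neq0$, and put $h'=h_{\va}$. Then $q\deg_{x_i}h'\le(q-1)\deg_{x_i}h$, which proves the degree bound.

Multiplying the decomposition by $g^q$ gives
\[
g\cdot(gh)^{q-1}=\sum_{\va'}\vx^{\va'}\,(g\,h_{\va'})^{q}.
\]
Hence $\spr{gh'}$ is the number of monomials of $g\cdot(gh)^{q-1}$ whose exponent vector is congruent to $\va$ modulo $q$. Each such exponent vector has the form $\vv+\vm$, where $\vx^{\vv}$ occurs in $g$ and $\vx^{\vm}$ occurs in $(gh)^{q-1}$. The entries of $\vv$ lie in $\{0,\dots,q-1\}$, and $\vv\equiv\va-\vm\pmod q$. So $\vm$ determines $\vv$, and there are at most $\spr{(gh)^{q-1}}$ such vectors.
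\end{proof}

\begin{remark}
The lemma is sharp. Take $h=x_1+\dots+x_n$ and $g=h^{q-1}$. Then $h'$ is a constant, and $(gh)^{q-1}=g^q$ has exactly $\spr{g}$ monomials.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For part~1, write $f=f(\vx,z)$ and substitute $x_i=y_iy_i'$. Put the variables $y_i$ in $Y$, and put the $y_i'$ and $z$ in $Z$. The resulting polynomial is nonzero, has individual degree at most $d$, and has rank at most $s$. By Proposition~\ref{prop:cut}, its root $z-\varphi(y_1y_1',\dots,y_ny_n')$ has rank at most $s^{t+1}+1$. After setting $z=0$, the Nisan matrix of this root is diagonal with $\spr{\varphi}$ nonzero entries.

For part~2, let $q=p^{\lceil\log_p(d+1)\rceil}$, which exceeds the individual degree of $g$. Starting from $h_0=h$, apply Lemma~\ref{lem:shrink} repeatedly to obtain $h_1,\dots,h_b$. By Lemma~\ref{lem:frob},
\[
\spr{g\,h_{j+1}}\le\spr{g\,h_j}^{\,t}.
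\]
The polynomial $h_j$ has individual degree at most $b-j$, so $h_b$ is a nonzero constant. Therefore $\spr{g}=\spr{gh_b}\le s^{t^b}$.
\end{proof}

\section{Corollaries for roABPs}\label{sec:cor}

\subsection{The Worst-Case Width of a Root}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Put $\beta=\binom{w+p-2}{p-1}$ and $e=\lfloor\log_pd\rfloor\ge1$. We have $\lceil\log_p(d+1)\rceil=e+1$ and $w\le\beta$. Theorem~\ref{thm:upper} therefore gives $\Root_\F(w,d)\le\beta^{e+2}+1$.

For the lower bound, use Theorem~\ref{thm:lower} with individual degree $p^e$ and the largest even $n\le w/\Delta$. For $w\ge w_0$, its parameter $m$ satisfies $m-1\ge\gamma(w-1)$ for an absolute constant $\gamma\in(0,1)$. The function
\[
\phi(a)=\sum_{i=1}^{p-1}\ln(1+a/i)
\]
is increasing and concave on $[0,\infty)$, with $\phi(0)=0$. For integers $a\ge0$ it equals $\ln\binom{a+p-1}{p-1}$. Hence $\phi(m-1)\ge\gamma\,\phi(w-1)$, that is, $\binom{m+p-2}{p-1}\ge\beta^\gamma$.

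Now fix $p$. Since $m=\Theta(w)$, both $\beta$ and $\binom{m+p-2}{p-1}$ are $w^{(1+o(1))(p-1)}$. The two bounds then agree up to a factor $1+o(1)$ in the exponent as $w,e\to\infty$.
\end{proof}

\subsection{Quotients and Roots of Powers}

\begin{proof}[Proof of Corollary~\ref{cor:quot}]
We may assume that $g$ is not constant. Append a new variable $z$ to the order. If $f=gh$, then $z-g$ is a root of $hz-f$. If $f=g^k$, then $k\le d$ and $z-g$ is a root of $z^k-f$. Both polynomials have individual degree at most $d$ and width at most $2w$. Apply Theorem~\ref{thm:upper} and set $z=0$. For sparsity, use part~1 of Theorem~\ref{thm:sparse} in the same way.
\end{proof}

\begin{remark}
In fixed characteristic, the exponent $O(\log d)$ is needed even for $k$-th roots. The following are roABP versions of the examples in~\cite{Vol15,HCQG26}. Let $q=p^e$. The polynomial $Q^{q+1}$ has $O(n^2)$ monomials.

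For odd $p$, it is the square of $Q^{(q+1)/2}$. All $e$ digits of $(q+1)/2$ are at least $(p-1)/2$. For $p=2$ and odd $e$, it is the cube of $Q^{(q+1)/3}$, and $(q+1)/3$ has $(e+1)/2$ nonzero digits. In both cases, Lemma~\ref{lem:digits} shows that the base needs width $n^{\Omega(e)}$ in every order. So in positive characteristic a hard polynomial can have an easy power, a possibility raised in~\cite{AAD26}.
\end{remark}

\section{Conclusions and Open Problems}

We determined the worst-case width of a root in characteristic $p\le d$ up to a constant in the exponent. For fixed $p$ we also found that constant. Three questions remain.

The first concerns characteristic zero. For $d=\poly(w)$, the known lower bounds are quasipolynomial, while Theorem~\ref{thm:general} gives only $d^{O(w)}$. Is there an exponential separation?

The second concerns general factors in small characteristic. Theorem~\ref{thm:upper} pays separately for each of the $k$ power series zeros of a factor. Does every factor of a width-$w$ roABP over $\F_2$ have width $w^{O(\log d)}$? By Corollary~\ref{cor:quot}, a counterexample must have a cofactor of superpolynomial width as well.

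The third concerns Lemma~\ref{lem:shrink}. Iterating it multiplies the exponent by $t$ in each round. If the cost of the rounds could be made additive, one would obtain the conjectured sparsity bound $s^{\poly(d)}$ in every fixed characteristic.

\end{document}
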